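\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\dm}{\,{\rm d}}
\newcommand{\pf}{\noindent{\bf Proof:}\\}
\newcommand{\eop}{\begin{flushright}///\end{flushright}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\huge\bf Genus bounds and two-point rigidity for conformal immersions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
We prove an exact identity relating the genus, the Willmore energy and the Kusner--Sullivan M\"obius energy of a closed oriented surface in $\R^n$. It shows that a surface of genus $\gamma$ has M\"obius energy at least $4\pi^2\gamma$ in every codimension. This is optimal up to a factor smaller than $1.31$, and it settles the analogue of the Willmore conjecture for this energy in every genus $\gamma\ge2$. In genus one we show that the analogue fails in $\R^5$. The proof compares the logarithm of the extrinsic distance with the Green function of the surface. The same comparison gives a spectral form of the Li--Yau inequality, with constants independent of genus and codimension, and a rigidity theorem which singles out the round sphere and the Veronese surface.
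\end{quote}

\section{Introduction}

For a smooth immersion $f:\Sigma\to\R^n$ of a closed connected surface, the Willmore energy is
\begin{equation}\label{gb}
\W(f)=\frac14\int_\Sigma|H|^2\dm\mu=\frac12\int_\Sigma|A^0|^2\dm\mu+2\pi\chi(\Sigma).
\end{equation}
Here $H=\Delta f$, and $A^0$ is the tracefree second fundamental form. The least value $4\pi$ is attained only by round spheres. Among projective planes the least value $6\pi$ is attained only by M\"obius images of the Veronese surface \cite{LY}. Quantitative rigidity near the sphere is due to De\,Lellis and M\"uller \cite{DM} and, in higher codimension, to Lamm and Sch\"atzle \cite{LS1}. In \cite{LS2} Lamm and Sch\"atzle proved rigidity for the Veronese surface. They also showed that rigidity can fail at the levels $4\pi m$, $m\ge2$, by constructing degenerating sequences with a point of multiplicity $m$.

These results belong to a larger question: how much conformally invariant energy does topology cost? Marques and Neves \cite{MN} proved $\W\ge2\pi^2$ for all surfaces of positive genus in $\R^3$. Ni and Wang \cite{NW} recently proved this bound for tori in every codimension. Kusner \cite{Ku} conjectured that every non-spherical surface in $\R^4$ has $\W\ge6\pi$, and this is now known when the normal Euler number is nonzero \cite{BK,CLW}. For general orientable surfaces in higher codimension both bounds are open. Moreover, $\W$ does not grow with the genus, since the infimum in genus $\gamma$ tends to $8\pi$ \cite{KLS}.

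A second conformally invariant energy was introduced by Kusner and Sullivan \cite{KS}. For an oriented embedded surface it is
\[
\E(f)=\int_\Sigma\int_\Sigma\frac{(1-\cos\theta(p,q))^2}{|f(p)-f(q)|^4}\dm\mu(p)\dm\mu(q),
\]
where $\theta(p,q)$ is the angle at $f(p)$ between the surface and the round sphere through $f(p)$ which is tangent to the surface at $f(q)$. This is a two-dimensional version of the M\"obius energy of knots, which bounds the crossing number by a theorem of Freedman, He and Wang \cite{FHW}. The Clifford torus has $\E=5\pi^3/3$. The analogue of the Willmore conjecture, suggested by the experiments in \cite{KS}, is that no surface of positive genus in $\R^3$ has less. We know of no earlier explicit lower bound for $\E$ in terms of the genus.

Our main result, Theorem \ref{main}, is that every closed oriented embedded surface of genus $\gamma$ in $\R^n$ satisfies
\[
\E(f)\ge4\pi^2\gamma .
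\]
This follows from an identity, which in $\R^3$ reads
\begin{equation}\label{intro}
\E(f)=4\pi^2\gamma+\frac14\Big(\iint|V(p,q)|^2|V(q,p)|^2\dm\mu\dm\mu-(\W(f)-4\pi)^2\Big).
\end{equation}
Here $V$ is the remainder term in Simon's monotonicity formula \cite{Si}. We show that the bracket is a square. It is the squared $L^2$-distance between the mixed second derivatives of $\log|f(p)-f(q)|^2$ and those of $-4\pi G$, where $G$ is the Green function of $\Sigma$. Thus (\ref{intro}) is also an exact rigidity estimate, valid without any smallness assumption.

Since $8\pi^2>5\pi^3/3$, all surfaces of genus at least two have more M\"obius energy than the Clifford torus, in every codimension. For tori the codimension matters: the equilateral torus in $\R^5$ has less M\"obius energy than the Clifford torus. This contrasts with the theorem of Ni and Wang for $\W$.

For the Willmore energy itself we obtain the following. The logarithmic energy of a neutral charge on the surface, measured in $\R^n$, lies between $2-\W/4\pi$ and $\W/4\pi$ times its intrinsic Green energy. This contains the multiplicity inequality of Li and Yau, and the examples of \cite{LS2} show that it is sharp. The two energies agree for all charges exactly when the surface is a round sphere or a Veronese surface.

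We do not prove the conjectured bounds $6\pi$ and $2\pi^2$ for $\W$. We also leave open whether the Clifford torus minimizes $\E$ among tori in $\R^3$, where our lower bound is $4\pi^2$ instead of $5\pi^3/3$.

Several ingredients are classical in other settings. The mixed derivative of $\log|f(p)-f(q)|^2$ is the real part of the infinitesimal cross ratio used by Langevin and O'Hara \cite{LO} for knots. Splitting the mixed derivative of a Green function into a singular kernel and a reproducing kernel goes back to Bergman, Schiffer and Spencer \cite{BS,SS}. The way we bound a symmetric operator by the mass of a positive kernel is modelled on the theory of the Neumann--Poincar\'e operator, see \cite{KPS}.

In section 2 we compare the two kernels and prove the results on the Willmore energy. In section 3 we prove the genus bound and examine the two tori. The Appendix contains the connected sum construction which gives the linear upper bound.

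\section{Rigidity for the logarithmic kernel}

Throughout, $\Sigma$ is closed and connected and carries the metric induced by $f$. In this section it need not be orientable. Let $G$ be the symmetric Green function, so that $-\Delta_pG(p,q)=\delta_q-\mu(\Sigma)^{-1}$. For an embedding $f$ and $p\ne q$ we put
\[
z=f(p)-f(q),\qquad \ell(p,q)=\log|z|^2,\qquad N=\ell+4\pi G,
\]
\[
V(p,q)=\frac{H(p)}2+\frac{2z^\perp}{|z|^2},
\]
where $\perp$ is the projection onto the normal space at $p$.

A M\"obius transformation changes $\ell$ by a function of $p$ plus a function of $q$. A conformal change of the metric has the same effect on $G$. Hence the mixed differential ${\rm d}_p{\rm d}_qN$ and its $L^2$-norm are M\"obius invariant.

We can now state the two results of this section.

\begin{theorem}\label{spectral}
Let $f:\Sigma\to\R^n$ be a smooth immersion and let $\rho\in C^\infty(\Sigma)$ satisfy $\int\rho\dm\mu=0$. Put
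\[
I_{\rm int}(\rho)=\iint G(p,q)\rho(p)\rho(q)\dm\mu\dm\mu,\qquad
I_{\rm ext}(\rho)=\frac1{2\pi}\iint\log\frac1{|f(p)-f(q)|}\,\rho(p)\rho(q)\dm\mu\dm\mu .
\]
Then
\[
\Big(2-\frac{\W(f)}{4\pi}\Big)I_{\rm int}(\rho)\le I_{\rm ext}(\rho)\le\frac{\W(f)}{4\pi}\,I_{\rm int}(\rho).
\]
\end{theorem}

\begin{theorem}\label{rigid}
Every smooth embedding $f:\Sigma\to\R^n$ satisfies
\begin{equation}\label{square}
\iint|V(p,q)|^2|V(q,p)|^2\dm\mu\dm\mu-(\W(f)-4\pi)^2=\|{\rm d}_p{\rm d}_qN\|^2_{L^2(\Sigma\times\Sigma)} .
\end{equation}
Both sides vanish if and only if $f(\Sigma)$ is a round sphere or a M\"obius image of the Veronese surface.
\end{theorem}

The proofs start from the following form of Simon's identity \cite{Si}.

\begin{proposition}\label{simon}
Let $f$ be an embedding. Then $V$ is bounded, and $V(p,\exp_p(rv))\to-A^0(v,v)$ as $r\to0$ for every unit vector $v\in T_p\Sigma$. For every $q\in\Sigma$ we have, in the sense of distributions,
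\begin{equation}\label{lap}
\Delta_p\ell(\cdot,q)=4\pi\delta_q+|V(\cdot,q)|^2-\tfrac14|H|^2 .
\end{equation}
In particular
\begin{equation}\label{mass}
\int_\Sigma|V(p,q)|^2\dm\mu(p)=\W(f)-4\pi\qquad\mbox{for all }q\in\Sigma .
\end{equation}
\end{proposition}
\pf
For $q=\exp_p(rv)$ we have, uniformly in $p$ and $v$,
\[
z^\perp=-\tfrac12r^2A(v,v)+O(r^3),\qquad |z|^2=r^2+O(r^4).
\]
This gives the first two claims. Away from $q$, the formulas $\Delta_p|z|^2=4+2\langle H,z\rangle$ and $\nabla_p|z|^2=2z^\top$ yield
\[
\Delta_p\ell=\frac{4|z^\perp|^2}{|z|^4}+\frac{2\langle H,z\rangle}{|z|^2}=|V|^2-\frac14|H|^2 .
\]
The flux of $\nabla_p\ell$ through small circles around $q$ tends to $4\pi$, which proves (\ref{lap}). Integrating over $\Sigma$ gives (\ref{mass}).
\eop

It follows from (\ref{lap}) that
\begin{equation}\label{lapN}
\Delta_pN=|V(p,q)|^2+m(p),\qquad m=\frac{4\pi}{\mu(\Sigma)}-\frac14|H|^2,\qquad\int_\Sigma m\dm\mu=-(\W(f)-4\pi).
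\end{equation}
The function $N$ is symmetric and belongs to $L^2(\Sigma\times\Sigma)$. Let $(\varphi_i)_{i\ge0}$ be an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\lambda_i$, and write $N=\sum N_{ij}\,\varphi_i\otimes\varphi_j$. Both $\Delta_pN$ and $\Delta_qN$ are bounded. Therefore ${\rm d}_p{\rm d}_qN\in L^2$, and
\begin{equation}\label{bochner}
\|{\rm d}_p{\rm d}_qN\|_{L^2}^2=\sum_{i,j}\lambda_i\lambda_jN_{ij}^2=\iint\Delta_pN\,\Delta_qN\dm\mu\dm\mu .
\end{equation}

Let $\mathcal H=W^{1,2}(\Sigma)/\R$, with the inner product $\langle h,k\rangle_{\mathcal H}=\int\langle{\rm d}h,{\rm d}k\rangle\dm\mu$. We define an operator $B$ on $\mathcal H$ by
\[
\langle Bh,k\rangle_{\mathcal H}=-\frac1{4\pi}\iint N(p,q)\,\Delta h(p)\,\Delta k(q)\dm\mu\dm\mu\qquad\mbox{for smooth }h,k.
\]
In the orthonormal basis $(\varphi_i/\sqrt{\lambda_i})_{i\ge1}$ its matrix is $-\frac1{4\pi}\sqrt{\lambda_i\lambda_j}N_{ij}$. So $B$ is self-adjoint and Hilbert--Schmidt, with
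\begin{equation}\label{hs}
\|B\|_{HS}^2=\frac1{16\pi^2}\|{\rm d}_p{\rm d}_qN\|^2_{L^2}.
\end{equation}
Since $\ell=-4\pi G+N$, we have for smooth $h,k$
\begin{equation}\label{onePlusB}
-\frac1{4\pi}\iint\ell(p,q)\,\Delta h(p)\,\Delta k(q)\dm\mu\dm\mu=\langle h+Bh,k\rangle_{\mathcal H}.
\end{equation}

\begin{proposition}\label{norm}
For an embedding $f$, the operator norm of $B$ is at most $w:=\W(f)/4\pi-1$.
\end{proposition}
\pf
Put
\[
(B_0h)(q)=\frac1{4\pi}\int_\Sigma|V(p,q)|^2h(p)\dm\mu(p).
\]
Since $V$ is bounded, $B_0$ is a bounded map from $L^2$ to $L^\infty$. We integrate by parts in $p$ in the definition of $B$, and use (\ref{lapN}) and $\int\Delta k\dm\mu=0$. This gives
\[
\langle Bh,k\rangle_{\mathcal H}=-\int_\Sigma(B_0h)\,\Delta k\dm\mu .
\]
Hence $Bh=B_0h$ modulo constants. This holds first for smooth $h$, and then by density for all $h\in W^{1,2}$.

Let $\beta\ne0$ be an eigenvalue of $B$ with eigenvector $h$. Then $\beta h=B_0h+{\rm const}$, so $h$ is bounded. By (\ref{mass}), the kernel of $B_0$ is nonnegative and has total mass $w$ for every $q$. Therefore
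\[
|\beta|\,{\rm osc}\,h={\rm osc}\,B_0h\le w\,{\rm osc}\,h .
\]
As $h$ is not constant, $|\beta|\le w$. The claim follows because $B$ is compact and self-adjoint.
\eop

\noindent{\bf Proof of Theorem \ref{spectral}:}\\
Suppose first that $f$ is an embedding, and write $\rho=\Delta h$. Then $I_{\rm int}(\rho)=\|h\|^2_{\mathcal H}$. By (\ref{onePlusB}), $I_{\rm ext}(\rho)=\langle h+Bh,h\rangle_{\mathcal H}$. The claim now follows from Proposition \ref{norm}.

If $f$ is only an immersion, choose an embedding $F:\Sigma\to\R^4$. Apply the result to $f_\varepsilon=(f,\varepsilon F)$, keeping the measure $\rho\dm\mu_f$ fixed. As $\varepsilon\to0$ the induced metrics converge smoothly, so $I_{\rm int}$ and $\W$ converge. The function $\log|f(p)-f(q)|$ is integrable on $\Sigma\times\Sigma$. Hence $I_{\rm ext}$ converges by dominated convergence.
\eop

\begin{remark}\rm
Suppose that $f$ has a point of multiplicity $k$. Place a unit charge on a disc of radius $\varepsilon$ around each of the $k$ preimages, and subtract a fixed smooth charge of total mass $k$. Then
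\[
I_{\rm int}=\frac k{2\pi}\log\frac1\varepsilon+O(1),\qquad I_{\rm ext}\ge\frac{k^2}{2\pi}\log\frac1\varepsilon-O(1).
\]
So Theorem \ref{spectral} contains the inequality $\W\ge4\pi k$ of \cite{LY}. Theorem 3.3 of \cite{LS2} provides immersions with a point of multiplicity $k$ and $\W\to4\pi k$. Thus the upper constant is optimal at each of these levels.

At a double point we may also take two opposite unit charges. Then $I_{\rm ext}$ stays bounded while $I_{\rm int}\to\infty$. So $8\pi$ is the optimal threshold below which the two energies are equivalent.
\end{remark}

\noindent{\bf Proof of Theorem \ref{rigid}:}\\
By (\ref{lapN}) and (\ref{bochner}), the right hand side of (\ref{square}) equals
\[
\iint\big(|V(p,q)|^2+m(p)\big)\big(|V(q,p)|^2+m(q)\big)\dm\mu\dm\mu .
\]
By (\ref{mass}), each of the two cross terms equals $-(\W(f)-4\pi)^2$. The term $m(p)m(q)$ contributes $(\W(f)-4\pi)^2$. This proves (\ref{square}).

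Let $\vartheta$ denote the distance on the unit sphere $\sph^2$. For the round sphere, $|z|^2$ is a multiple of $\sin^2(\vartheta/2)$. For the Veronese surface in $\sph^4$ it is a multiple of $\sin^2\vartheta$. In both cases $\Delta_p\ell$ is constant away from $q$, so ${\rm d}_p{\rm d}_qN=0$. By M\"obius invariance the same holds for their images.

Conversely, assume ${\rm d}_p{\rm d}_qN=0$. Then $N$ is a function of $p$ plus a function of $q$. By (\ref{lapN}), $|V(p,q)|^2$ does not depend on $q$. We let $q\to p$ and average over the direction of approach. Proposition \ref{simon} then gives $|V(p,q)|^2=\frac14|A^0(p)|^2$. Together with (\ref{mass}) and (\ref{gb}) this yields
\begin{equation}\label{idealW}
\W(f)=8\pi-2\pi\chi(\Sigma).
\end{equation}

It remains to determine $\Sigma$. If $\Sigma$ is orientable we put $\tilde\Sigma=\Sigma$, and otherwise we let $\tilde\Sigma$ be the oriented double cover. In both cases $\tilde\Sigma$ is a Riemann surface. Fix $q_0\in\Sigma$ and consider on $\tilde\Sigma$ the functions
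\[
u_q=\frac{|f-f(q)|^2}{|f-f(q_0)|^2},\qquad q\in\Sigma .
\]
They span a space of dimension at most $n+2$. By (\ref{lap}), $\log u_q$ is harmonic except for logarithmic poles over $q$ and $q_0$. Hence $u_q=|F_q|^2$, where $F_q$ is meromorphic on the universal cover of $\tilde\Sigma$. For $q\ne q_0$ it has simple zeros over $q$ and simple poles over $q_0$. Deck transformations multiply $F_q$ by a unitary character $\xi_q$. This character is given by the periods of $\frac12*{\rm d}\log u_q$ modulo $2\pi$. So it depends continuously on $q$, and $\xi_{q_0}=1$.

We claim that functions $u_{q_1},\dots,u_{q_k}$ with distinct characters are linearly independent. Suppose $\sum c_j|F_{q_j}|^2=0$. Polarization gives
\[
\sum_jc_jF_{q_j}(x)\overline{F_{q_j}(x')}=0\qquad\mbox{for all }x,x'\mbox{ away from the poles}.
\]
We apply deck transformations to $x$ alone. Since distinct characters are linearly independent, all $c_j$ vanish. This proves the claim.

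Thus $\xi_q$ takes only finitely many values, and by continuity $\xi_q=1$ for all $q$. So every $F_q$ is a meromorphic function on $\tilde\Sigma$. Let $\omega$ be a holomorphic one-form on $\tilde\Sigma$. We apply Abel's theorem \cite{FK} to the divisor of $F_q$ and differentiate in $q$. In the orientable case this gives $\omega=0$. In the other case it gives $\omega+\tau^*\omega=0$, where $\tau$ is the covering involution. As $\tau$ is antiholomorphic, again $\omega=0$.

Hence $\tilde\Sigma$ is a sphere. By (\ref{idealW}), either $\Sigma=\sph^2$ and $\W(f)=4\pi$, or $\Sigma=\R\mathbb P^2$ and $\W(f)=6\pi$. In the first case $f$ is totally umbilic by (\ref{gb}). In the second case it is a M\"obius image of the Veronese surface by Theorem 4 of \cite{LY}.
\eop

\section{M\"obius energy and genus}

From now on $\Sigma$ is oriented of genus $\gamma$, and $f$ is a smooth embedding. We begin with the precise definition of the angle $\theta$. Let
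\[
R={\rm id}-2\,\frac{z\otimes z}{|z|^2}
\]
be the reflection in the hyperplane orthogonal to the chord $z$. Choose positively oriented orthonormal bases $(e_i)$ and $(e'_j)$ of the tangent planes at $p$ and $q$, and put
\[
M(p,q)=\big(\langle e_i,Re'_j\rangle\big)_{i,j=1,2},\qquad\cos\theta=-\det M .
\]
The reflection $R$ maps the tangent plane at $q$ to the tangent plane at $f(p)$ of the sphere described in the introduction, and it reverses the orientation of that sphere. So $\theta$ is the combined angle of \cite{KS}, and it vanishes on round spheres. Differentiating $\ell$ twice gives
\begin{equation}\label{mixed}
{\rm d}_p{\rm d}_q\ell\,(e_i,e_j')=-\frac{2M_{ij}}{|z|^2}.
\end{equation}
In particular the integrand of $\E$, including the area elements, is M\"obius invariant.

By the singular value decomposition we can write
\[
M=O_1\begin{pmatrix}c_1&0\\0&-c_2\end{pmatrix}O_2,\qquad O_1,O_2\in SO(2),\quad c_1,c_2\in[-1,1].
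\]
Then $\cos\theta=c_1c_2$.

\begin{theorem}\label{main}
Let $f:\Sigma\to\R^n$ be a smooth embedding of a closed connected oriented surface of genus $\gamma$. Then
\begin{equation}\label{identity}
\E(f)=4\pi^2\gamma+\frac14\|{\rm d}_p{\rm d}_qN\|_{L^2}^2+\iint\frac{(1-c_1^2)(1-c_2^2)}{|z|^4}\dm\mu\dm\mu .
\end{equation}
The last term vanishes if $n=3$. In particular
\[
\E(f)\ge4\pi^2\gamma ,
\]
with equality only if $f(\Sigma)$ is a round sphere.
\end{theorem}
\pf
We use the Hodge decomposition of the space of real $L^2$ one-forms. Let $P$ and $P_0$ be the orthogonal projections onto the exact and onto the harmonic forms. Then $*^{-1}P*$ is the projection onto the coexact forms, and $P_0$ has rank $2\gamma$. We identify $\mathcal H$ with the exact forms by means of ${\rm d}$, so that $B$ acts on them.

For smooth one-forms $\alpha,\beta$ we put
\[
S(\alpha,\beta)=-\frac1{4\pi}\iint\ell(p,q)\,{\rm d}^*\alpha(p)\,{\rm d}^*\beta(q)\dm\mu\dm\mu .
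\]
If $P\alpha={\rm d}h$, then ${\rm d}^*\alpha=-\Delta h$. Hence (\ref{onePlusB}) gives
\[
S(\alpha,\beta)=\langle(P+BP)\alpha,\beta\rangle_{L^2}.
\]
Since $P+*^{-1}P*+P_0={\rm id}$, we obtain
\begin{equation}\label{K}
\langle\alpha,\beta\rangle_{L^2}-S(\alpha,\beta)-S(*\alpha,*\beta)=\langle K\alpha,\beta\rangle_{L^2},
\end{equation}
where
\[
K=P_0-BP-*^{-1}BP*.
\]
The three terms of $K$ act on the harmonic, the exact and the coexact forms respectively. So $K$ is a Hilbert--Schmidt operator, and
\begin{equation}\label{HSK}
\|K\|_{HS}^2=2\gamma+2\|B\|_{HS}^2 .
\end{equation}

Now we compute the same norm from the kernel of $K$. Being Hilbert--Schmidt, $K$ has a kernel in $L^2(\Sigma\times\Sigma)$. The diagonal has measure zero, so this kernel is determined by testing with forms $\alpha,\beta$ of disjoint supports. For such forms $\langle\alpha,\beta\rangle_{L^2}=0$. Integration by parts and (\ref{mixed}) give
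\[
S(\alpha,\beta)=\frac1{2\pi}\iint\frac{\sum_{i,j}\alpha_i(p)M_{ij}\beta_j(q)}{|z|^2}\dm\mu\dm\mu .
\]
Let $J$ be the rotation of $\R^2$ by $\pi/2$. It commutes with $O_1$ and $O_2$. By (\ref{K}), the kernel of $K$ is therefore
\[
-\frac{M+J^TMJ}{2\pi|z|^2}=-\frac{c_1-c_2}{2\pi|z|^2}\,O_1O_2 .
\]
The matrix $O_1O_2$ has squared norm $2$. Comparing with (\ref{HSK}) and using (\ref{hs}), we conclude
\begin{equation}\label{core}
\iint\frac{(c_1-c_2)^2}{|z|^4}\dm\mu\dm\mu=4\pi^2\big(\gamma+\|B\|_{HS}^2\big)=4\pi^2\gamma+\frac14\|{\rm d}_p{\rm d}_qN\|^2_{L^2}.
\end{equation}
Now (\ref{identity}) follows from
\[
(1-c_1c_2)^2=(c_1-c_2)^2+(1-c_1^2)(1-c_2^2).
\]

Two planes in a three-dimensional vector space have a line in common. So for $n=3$ one of the $|c_i|$ equals $1$, and the last term in (\ref{identity}) vanishes.

Finally, $\E(f)=4\pi^2\gamma$ forces ${\rm d}_p{\rm d}_qN=0$. Since $\Sigma$ is orientable, Theorem \ref{rigid} shows that the surface is a round sphere.
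\eop

Combining (\ref{identity}) with (\ref{square}) gives formula (\ref{intro}) of the introduction.

\begin{remark}\rm
By Theorem \ref{main}, an oriented surface with $\E(f)\le4\pi^2$ is a topological sphere, whatever the codimension. For a conformal embedding $f:\sph^2\to\R^n$, the function $-4\pi G$ agrees with $\log|p-q|^2$ up to functions of one variable. So (\ref{identity}) gives the linear rigidity estimate
\[
\Big\|{\rm d}_p{\rm d}_q\log\frac{|f(p)-f(q)|^2}{|p-q|^2}\Big\|_{L^2(\sph^2\times\sph^2)}\le2\sqrt{\E(f)},
\]
which is an equality for $n=3$.
\end{remark}

In the next two subsections we evaluate $\E$ on flat homogeneous tori $f:\R^2/\Gamma\to\sph^{n-1}\subset\R^n$ with $\Delta f=-2f$. By stereographic projection they can be regarded as tori in $\R^{n-1}$. For these tori, $t=\langle f(p),f(q)\rangle$ depends only on $p-q$. We put $D=1-t$, so that $|z|^2=2D$. In flat orthonormal coordinates the definitions give
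\begin{equation}\label{flat}
M=-\nabla^2t-\frac{\nabla t\otimes\nabla t}D,\qquad|V|^2=\frac{1-t^2-|\nabla t|^2}{D^2},\qquad\Delta t=-2t .
\end{equation}
We write $[\,\cdot\,]$ for the mean value over the torus.

\subsection{Codimension one}

Let $e^n_\gamma$ denote the infimum of $\E$ over all smooth embeddings of the closed oriented surface of genus $\gamma$ into $\R^n$.

\begin{theorem}\label{codimone}
The Clifford torus has $\E=5\pi^3/3$. Every closed oriented embedded surface of genus at least two in $\R^n$ has $\E>8\pi^2>5\pi^3/3$. For all $n\ge3$ and $\gamma\ge1$,
\[
4\pi^2\gamma\le e^n_\gamma\le\frac{5\pi^3}3\gamma<1.31\cdot4\pi^2\gamma .
\]
\end{theorem}
\pf
The lower bounds are contained in Theorem \ref{main}, and the upper bound is Proposition \ref{sum} below. It remains to compute the energy of the Clifford torus $f=(e^{iu},e^{iv})/\sqrt2$, whose area is $2\pi^2$.

Put $\alpha=1-\cos u$ and $\beta=1-\cos v$. Then
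\[
D=\frac{\alpha+\beta}2,\qquad|\nabla t|^2=2D-\frac{\alpha^2+\beta^2}2,
\]
and (\ref{flat}) gives ${\rm tr}\,M=-\alpha\beta/D$. The matrix $M$ is symmetric, so $(c_1-c_2)^2=({\rm tr}\,M)^2$. Both planes in the definition of $M$ lie in $T_{f(p)}\sph^3$, so $(1-\cos\theta)^2=(c_1-c_2)^2$. Hence
\[
\E=\pi^4\Big[\frac{\alpha^2\beta^2}{D^4}\Big].
\]
For $a,b>0$ we integrate first in $v$ and then substitute $s=\cos(u/2)$. This gives
\[
\Big[\frac\alpha{a\alpha+b\beta}\Big]=\frac1\pi\int_{-1}^1\frac{{\rm d}s}{\sqrt{a(a+b-as^2)}}=\frac2{\pi a}\arctan\sqrt{\frac ab}.
\]
Differentiating in $b$ we get
\[
\Big[\frac{\alpha\beta}{(a\alpha+b\beta)^2}\Big]=\frac1{\pi\sqrt{ab}\,(a+b)} .
\]
We apply $\partial_a\partial_b$ and set $a=b=\frac12$. The result is $6[\alpha^2\beta^2/D^4]=10/\pi$, and so $\E=5\pi^3/3$.
\eop

\subsection{Higher codimensions}

Theorem \ref{codimone} reduces the analogue of the Willmore conjecture to the case of tori. We show that this remaining case is false from dimension five on.

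\begin{theorem}\label{equi}
The equilateral torus $f=(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})/\sqrt3$, $\theta_1+\theta_2+\theta_3=0$, in $\sph^5$ satisfies
\[
\E(f)<50.3<\frac{5\pi^3}3 .
\]
Consequently, for $n\ge5$ the Clifford torus does not minimize $\E$ among tori in $\R^n$, and $4\pi^2\le e_1^n<1.28\cdot4\pi^2$.
\end{theorem}
\pf
We have $\langle\nabla\theta_j,\nabla\theta_k\rangle=3\delta_{jk}-1$, and the area and the Willmore energy both equal $4\pi^2/\sqrt3$. Write $\sum e^{i\theta_j}=3t+i\sigma$ and put $Y=\sigma^2/18$. Since $\prod e^{i\theta_j}=1$,
\[
\sum e^{2i\theta_j}=(3t+i\sigma)^2-2(3t-i\sigma).
\]
From this we obtain
\[
|\nabla t|^2=\tfrac12D(1+3t)+Y,\qquad\langle\nabla t,\nabla Y\rangle=-2(1+2t)Y,
\]
\[
\det\nabla^2t=\tfrac14(3t^2+2t-1)+\tfrac32Y .
\]
By (\ref{flat}),
\[
\det M=\det\nabla^2t+\frac1D\Big(\Delta t\,|\nabla t|^2-\frac12\langle\nabla t,\nabla|\nabla t|^2\rangle\Big)=-\frac{1+t}2+\frac{2Y}D .
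\]
With $y=Y/D^2$ this gives
\[
1-\cos\theta=D\Big(\frac12+2y\Big),\qquad|V|^2=\frac12-y .
\]
The second formula and (\ref{mass}) show that $[y]=\sqrt3/\pi-1/2$.

Next we bound $y$ pointwise. We have $\sigma^2=16\prod\sin^2(\theta_j/2)$ and $\sum\sin^2(\theta_j/2)=3D/2$. The inequality between the arithmetic and geometric means therefore gives $\sigma^2\le2D^3$. Also $D\le3/2$, because $3+6t=|1+e^{i\theta_1}+e^{-i\theta_2}|^2\ge0$. Hence $0\le y\le1/6$, and
\[
\E(f)=\frac{4\pi^4}3\Big[\frac14+2y+4y^2\Big]\le\frac{4\pi^4}3\Big(\frac14+\frac83\Big(\frac{\sqrt3}\pi-\frac12\Big)\Big)<50.3 .
\]
Finally, $5\pi^3/3>51.6$ and $1.28\cdot4\pi^2>50.5$.
\eop

\appendix
\noindent{\LARGE\bf Appendix}

\section{M\"obius energy of connected sums}

Here we supply the upper bound used in Theorem \ref{codimone}.

\begin{proposition}\label{sum}
For every $\gamma\ge1$ we have $e^3_\gamma\le5\pi^3\gamma/3$.
\end{proposition}
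\pf
We invert a stereographic image of the Clifford torus at one of its points. This gives a complete embedded surface $T_\infty\subset\R^3$ with $\E(T_\infty)=5\pi^3/3$. After a rotation, its end is the graph of a function $u$ over the complement of a disc in $\R^2$, and
\[
|\nabla^ju(x)|\le C|x|^{-j}\qquad\mbox{for }j=0,1,2 .
\]
Let $\eta$ be a cut-off function which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $r$, let $T_r$ be the surface obtained by replacing $u$ with $\eta(|x|/r)u$. The same estimates hold for $T_r$, uniformly in $r$.

We first show that $\E(T_r)\to\E(T_\infty)$. Let $\nu$ be the unit normal. For points $X,X'\in T_r$ we have
\[
1-\cos\theta=\tfrac12|\nu(X)-R\nu(X')|^2\le|\nu(X)-\nu(X')|^2+4\frac{\langle\nu(X'),X-X'\rangle^2}{|X-X'|^2}.
\]
Suppose that $|X|$ is large and $|X'|\le|X|$. The estimates for $u$ give
\[
1-\cos\theta\le
\begin{cases}
C|X-X'|^2|X|^{-4}&\mbox{if }|X-X'|\le|X|/2,\\
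C(1+|X'|)^{-2}&\mbox{if }|X-X'|\ge|X|/2 .
\end{cases}
\]
Thus the integral of the energy density over these $X'$ is at most $C|X|^{-4}$. By symmetry, the pairs with $\max(|X|,|X'|)\ge s$ contribute at most $Cs^{-2}$ to the energy, uniformly in $r\le\infty$. On each bounded set, $T_r$ coincides with $T_\infty$ for large $r$. Hence $\E(T_r)\to\E(T_\infty)$.

Now fix $r$. The surface $T_r$ is a horizontal plane in which a disc has been replaced by a compact block of genus one. We insert $\gamma$ horizontal translates of this block into one plane, at mutual distances at least $L$. Pairs of points outside the blocks contribute nothing to the energy. For each block, the pairs with one point in it and the other point in it or in the flat part contribute at most $\E(T_r)$. Pairs in different blocks contribute $O(L^{-4})$.

An inversion centered at a point off the surface turns it into a smooth closed embedded surface of genus $\gamma$. Its energy is at most $\gamma\,\E(T_r)+O(L^{-4})$. We let $L\to\infty$ and then $r\to\infty$.
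\eop

\end{document}
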